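\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Barnes' functions: algebraic relations]{On Barnes' multiple zeta and gamma functions: algebraic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32, 11J91, Secondary 12H10, 33B15}
\keywords{Multiple zeta functions, multiple gamma function, multiple sine function, Lambert series, algebraic independence}

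\begin{abstract}
We determine when Barnes' multiple gamma functions, and the values at integers of his multiple zeta functions, are algebraically dependent as functions of the shift parameter. The dimensions, periods and translations are arbitrary, and the coefficients may be any functions coming from commutative algebraic groups. Dependence occurs only when a monomial in the gamma functions, or a linear form in the zeta values, is classical. This in turn happens only because of an identity between lattice cones.

The result is a functional analogue of the Rohrlich--Lang conjecture in all dimensions. As applications, we obtain the differential independence of translates of multiple sine and elliptic gamma functions, and the algebraic independence of generalized Lambert series.
\end{abstract}

\maketitle

\section*{Introduction}

Let $a=(a_1,\dots,a_N)$ be a tuple of complex numbers lying in an open half-plane bounded by a line through $0$. Barnes \cite{Ba} attached to it the functions
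\[
\zeta_N(s,w,a):=\sum_{m\in\N^N}(w+m\cdot a)^{-s},\qquad
\Gamma_N(w,a):=\exp\Big(\frac{d}{ds}\zeta_N(s,w,a)\Big|_{s=0}\Big),
\]
where $\N=\{0,1,\dots\}$ and the series is continued analytically from $\mathrm{Re}(s)>N$. Up to exponential factors, products and quotients of the $\Gamma_N$ give the sine and theta functions, all multiple sine functions, and all multiple elliptic gamma functions.

Their arithmetic interest goes back to Shintani \cite{Sh}. Sine and theta values give the cyclotomic and elliptic units, and the higher products are expected to give Stark units over other number fields. Radchenko and Wheeler \cite{RW} have recently proved algebraicity over real quadratic fields, and Bergeron, Charollois and Garc\'ia \cite{BCG} have formulated a precise conjecture over complex cubic fields. In the two classical cases, algebraicity comes from algebraic relations between the \emph{functions} involved, and ultimately from an algebraic group. One would therefore like to know which relations hold between the higher functions.

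Many are known: difference equations, multiplication formulas, modular identities \cite{FV}, and the transformation formula of Espinoza \cite{Es}, who used it to evaluate Lambert series and multiple gamma functions at roots of unity. These come from subdividing or flipping cones. They are linear in the zeta functions and monomial in the gamma functions. Our purpose is to show that there is no other source of algebraic dependence. We allow
\begin{itemize}
\item any number of functions, with arbitrary dimensions, periods and translations,
\item derivatives of all orders with respect to $w$, and
\item coefficients obtained by restricting rational functions on commutative algebraic groups to one-parameter subgroups.
\end{itemize}
In particular, non-classical products such as the double sine function with irrational period ratio have no addition theorem, even when the periods lie in a number field. Our results concern functions of $w$. They do not prove the algebraicity of any Stark unit, nor the transcendence of any individual value.

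For Euler's gamma function, the Rohrlich--Lang conjecture predicts a similar picture for the values at rational points, and the first functional result is H\"older's theorem \cite{Ho}. Hardouin and Singer \cite{HS} developed a Galois theory that treats solutions of a linear difference equation for one shift. Kurokawa and Wakayama \cite{KW} showed that multiple sine functions with commensurable periods are differentially algebraic, and Kato \cite{Ka} showed that they are not if some ratio of periods is non-real. Algebraic relations among the classical functions were studied by Ax \cite{Ax} and by Brownawell and Kubota \cite{BK}. We know of no earlier result covering arbitrary families of Barnes' functions. The difficulty is that such a family has no common shift, and that the coefficients of its difference equations are again Barnes' functions.

The proof runs as follows. As in \cite{Ax}, we replace an algebraic relation by a linear relation between K\"ahler differentials. We then filter Barnes' functions by the dimension of the $\Q$-span of their periods. A minimal relation can be chosen invariant under a group $L$ of translations, and this forces its coefficients to be of a very simple kind. To exclude it, we use the fact that a function coming from an algebraic group behaves in the same way at both ends of an arithmetic progression. A combination of cones has this property only if it is a combination of full lattices. The use of a minimal invariant relation is standard in difference algebra, as is the argument with extreme poles in the last step (cf.\ \cite{HS}).

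Section 1 states the results and derives the corollaries. Section 2 studies cones, Section 3 studies the field of coefficients, and Section 4 proves the main theorem. A list of the spaces we use closes the article.

\section{Main results}

\subsection{Special values as functions of $w$}

Let $\M$ be the field of meromorphic functions of $w\in\C$. For a function $f$ on $\C$ and $t\in\C$, write $T_tf(w):=f(w+t)$ and $\Delta_t:=T_t-1$. For $a$ as in the introduction and $c\in\C$, set
\[
\kappa_{c,a}(z):=\#\{m\in\N^N\mid z+c+m\cdot a=0\}\qquad(z\in\C).
\]
We allow $N=0$. Let $\Pc$ be the $\C$-span of all the $\kappa_{c,a}$. Its elements have locally finite support and polynomial growth. Repeating each $a_j$ a further $k_j$ times amounts to counting $m$ with the weight $\prod_j\binom{m_j+k_j}{k_j}$. Hence any polynomial weight in $m$ gives an element of $\Pc$, and $\Pc$ is a $\C[z]$-module.

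A \emph{lattice function} is a function that vanishes outside a coset of a discrete subgroup $M\subset\C$ of rank $0$, $1$ or $2$, and is a polynomial in the integer coordinates on that coset. Let $\Pc_0$ be the span of the lattice functions, and let $\Pc_{00}$ be the span of the indicator functions of such cosets. Cutting lattices into orthants shows that $\Pc_{00}\subset\Pc_0\subset\Pc$.

Recall that $1/\Gamma_N(w+c,a)$ is an entire function of finite order with divisor $\kappa_{c,a}$ (see \cite{Ba,Ru}). Let $\G\subset\M^*$ be the group generated by these functions and by the $\e^{P}$ with $P\in\C[w]$. By Hadamard's theorem, $\G$ consists of all nonzero meromorphic functions of finite order whose divisor is a $\Z$-linear combination of the $\kappa_{c,a}$. Thus it is stable under affine changes of $w$. Define
\[
\G_0:=\{f\in\G\mid \dv f\in\Pc_{00}\}.
\]
If $f\in\G_0$, then some positive power of $f$ is $\e^P$ times a monomial in translates of $w$, of functions $\sin(\pi w/\omega)$, and of Weierstrass functions $\sigma_M(w)$.

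For $p\in\Pc$ and $k\geq1$, let $Z_k[p]\in\M$ be a function whose derivatives of large order are obtained by differentiating
\[
\sum_{z}p(z)(w-z)^{-k}
\]
termwise. It is unique up to a polynomial. For example, $\zeta_N(k,w+c,a)=Z_k[\kappa_{c,a}]$ if $k>N$, and $f'/f=Z_1[\dv f]$ if $f\in\G$.

Let $\B$ be the $\C$-span of $\C[w]$ and all the $Z_k[p]$. Define $\B_0$ in the same way using only $p\in\Pc_0$. An element of $\B$ without poles is a polynomial. Both spaces are $\C[w]$-modules, because
\begin{equation}\label{mult}
wZ_k[p]\equiv Z_k[zp]+Z_{k-1}[p]\pmod{\C[w]},\qquad Z_0[p]:=0.
\end{equation}

Finally, let $G$ be a connected commutative algebraic group over $\C$, and let $\gamma:\C\to G$ be a holomorphic homomorphism with Zariski dense image. Composition with $\gamma$ embeds the function field $\C(G)$ in $\M$. Let $\E$ be the union of all these subfields. Taking Zariski closures in products shows that $\E$ is a field. It is stable under translations and under $d/dw$, and its elements are differentially algebraic.

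The field $\E$ contains $w$, all the $\e^{\alpha w}$, all elliptic functions, and the restrictions of abelian functions to lines. The extensions of $\C/M$ by $\mathbb G_a$ and $\mathbb G_m$ (see \cite{Wa}) show that
\begin{equation}\label{sigma}
\sigma_M'/\sigma_M\in\E\qquad\text{and}\qquad T_t\sigma_M/\sigma_M\in\E\quad(t\in\C).
\end{equation}
We regard $\E(\G_0)$ as the field of classical functions.

\subsection{Statement of the main results}

\begin{theorem}\label{main}
Let $f_1,\dots,f_r\in\G$ and $g_1,\dots,g_n\in\B$. These $r+n$ functions are algebraically dependent over $\E(\G_0)$ if and only if one of the following holds.
\begin{enumerate}[$(i)$]
\item We have $\prod f_i^{k_i}\in\G_0$ for some integers $k_i$, not all zero.
\item We have $\sum P_jg_j\in\B_0$ for some $P_j\in\C[w]$, not all zero.
\end{enumerate}
\end{theorem}

Both conditions depend only on zeros and poles, and the next theorem gives a simple test for them. We call $p\in\Pc$ \emph{balanced in the direction} $\omega\in\C^*$ if, for every $z\in\C$, the sequence $(p(z+n\omega))_{n\in\Z}$ agrees with a single quasi-polynomial for all but finitely many $n$. We call it \emph{balanced} if this holds in every direction.

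\begin{theorem}\label{test}
\begin{enumerate}[$(i)$]
\item An element of $\Pc$ lies in $\Pc_0$ if and only if it is balanced. It lies in $\Pc_{00}$ if and only if it is balanced and bounded on each progression $z+\Z\omega$.
\item We have $\B\cap\E=\B_0$ and $\G\cap\E\subset\G_0$.
\end{enumerate}
\end{theorem}

The values of $\zeta_N$ at non-positive integers are polynomials in $w$, while the $s$-derivatives $\zeta_N'(-k,w+c,a)$ are multivalued. The latter can be added to Theorem~\ref{main}.

\begin{corollary}\label{logs}
Let $f_i$ and $g_j$ satisfy neither condition of Theorem~\ref{main}. Let $\ell_1,\dots,\ell_m$ be branches, on a common disc, of functions $\zeta_N'(-k,w+c,a)$ with $k\in\N$. Assume that no non-trivial $\C[w]$-linear combination of them is single-valued. Then the $f_i$, $g_j$ and $\ell_h$ are algebraically independent over $\E(\G_0)$.
\end{corollary}

\begin{proof}
A loop around $z$ adds the polynomial $-2\pi i\,\kappa_{c,a}(z)(w-z)^k$ to $\zeta_N'(-k,w+c,a)$. So monodromy translates $\ell=(\ell_h)$ by a subgroup of $\C[w]^m$, which by assumption contains a basis $b_1,\dots,b_m$ of $\C(w)^m$. A polynomial over $\M$ that vanishes at $\ell$ vanishes on $\ell+\sum\Z b_h$, and is therefore zero. Now apply Theorem~\ref{main}.
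\end{proof}

\begin{corollary}\label{diff}
Let $f_1,\dots,f_r\in\G$. If no non-trivial $\C[z]$-linear combination of their divisors is balanced, then the derivatives $f_i^{(k)}$ $(k\geq0)$ are algebraically independent over $\E(\G_0)$. Otherwise they are algebraically dependent over $\C(w)$.
\end{corollary}

\begin{proof}
Put $g_i:=f_i'/f_i$. For polynomials $P_{ik}$, the coefficient of $(w-z)^{-n-1}$ in $\sum_i\sum_{k\leq n}P_{ik}g_i^{(k)}$ is
\[
(-1)^nn!\sum_iP_{in}(z)\dv f_i(z).
\]
Thus, in the first case, neither condition of Theorem~\ref{main} holds for the $f_i$ and $g_i^{(k)}$. In the second case, Theorem~\ref{test} shows that some non-trivial combination $\sum P_if_i'/f_i$ lies in $\E$, so it satisfies an algebraic differential equation.
\end{proof}

We use Corollary~\ref{diff} in the following way. Suppose that $\dv f$ is supported in a subgroup $L\subset\C$, and that for some $\omega\in L$
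\begin{equation}\label{one}
\dv f(n\omega)\neq0\quad(n\ll0),\qquad \dv f(n\omega)=0\quad(n\gg0).
\end{equation}
Let $c_1,\dots,c_r$ be pairwise incongruent modulo $L$. If $P_1\neq0$, then $\sum P_i\dv T_{c_i}f$ is not balanced, as one sees on $-c_1+\Z\omega$. The same holds for every index, so the $T_{c_i}f$ and all their derivatives are algebraically independent. This applies to $f=\Gamma_N(w,a)$ for all $N\geq1$, with $\omega=a_1$.

\medskip
\noindent\textbf{Example 1.} Put $|a|:=\sum a_j$ and $L:=\sum\Z a_j$, and consider the multiple sine function
\[
S_N(w,a):=\Gamma_N(w,a)^{-1}\,\Gamma_N(|a|-w,a)^{(-1)^N}.
\]
Suppose that $L$ has rank at least $2$. The $a_j$ span a pointed cone $C$ of full dimension in $L\otimes\R$, and some $a_j$ lies on its boundary. The divisor of the first factor is supported in $-C$, and that of the second in the interior of $C$. Hence \eqref{one} holds with $\omega=a_j$.

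\begin{corollary}\label{sine}
Suppose that some ratio $a_i/a_j$ is not rational, and let $c_1,\dots,c_r$ be pairwise incongruent modulo $\sum\Z a_j$. Then the functions $S_N(w+c_i,a)$ and all their derivatives are algebraically independent over $\E(\G_0)$.
\end{corollary}

For $r=1$ this is the converse of the theorem of \cite{KW}, including the real ratios not covered by \cite{Ka}. It should also be compared with \cite{RW}, where polynomial identities between products of double sine \emph{values} at real quadratic division points are the key to algebraicity. Corollary~\ref{sine} shows that the translates of $S_2$ by incongruent division points satisfy no identity at all.

\medskip
\noindent\textbf{Example 2.} Write $\e(z):=\e^{2\pi iz}$. Let $\tau_1,\dots,\tau_d$ lie in the upper half-plane, with $d\geq1$, and set
\[
F(w):=\prod_{n\in\N^d}\big(1-\e(w+n\cdot\tau)\big),\qquad
\Lambda_k(w):=\sum_{m\geq1}\frac{m^{k-1}\e(mw)}{\prod_j\big(1-\e(m\tau_j)\big)}.
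\]
Then $F\in\G$, with divisor $\kappa_{0,(1,\tau)}+\kappa_{-1,(-1,\tau)}$. For $k\geq1$, the formula $\Lambda_k=-(2\pi i)^{-k}(\log F)^{(k)}$ continues $\Lambda_k$ to $\C$. When $d=N-1$ and $\tau_j=\e(j/2N)$, the series in \cite[Example 2]{Es} are, up to sign, values of the $\Lambda_k$.

Condition \eqref{one} holds for $F$ with $\omega=\tau_1$. If $d=2$ and $1,\tau_1,\tau_2$ are linearly independent over $\Q$, it also holds for the elliptic gamma function $F(\tau_1+\tau_2-w)/F(w)$.

\begin{corollary}
Let $c_1,\dots,c_r$ be pairwise incongruent modulo $\Z+\sum\Z\tau_j$. Then the functions $F(w+c_i)$ and $\Lambda_k(w+c_i)$ $(k\geq1)$ are algebraically independent over $\E(\G_0)$. If $d=2$ and $1,\tau_1,\tau_2$ are linearly independent over $\Q$, the same holds for the translates of the elliptic gamma function by the $c_i$, together with all their derivatives.
\end{corollary}

\section{The space $\Pc$}

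In this section we prove Theorem~\ref{test}$(i)$ and construct the filtration used in Section 4. The letter $S$ denotes a finite-dimensional $\Q$-subspace of $\C$.

\subsection{Restriction to affine subspaces}

Let $\Pc_S$ be the span of the $\kappa_{c,a}$ with all $a_j\in S$ and $c$ arbitrary. If $\Xi$ is a coset of $S$, or a finite union of cosets, let $\rho_\Xi$ denote multiplication by its indicator function.

\begin{lemma}\label{res}
If the entries of $a$ lie in $S'$, then $\rho_\Xi\kappa_{c,a}$ is a finite sum of functions $\kappa_{c',b}$ with $-c'\in\Xi$ and all $b_i\in S\cap S'$. Furthermore, $\rho_\Xi$ preserves $\Pc_0$ and $\Pc_{00}$, replacing each lattice $M$ by $M\cap S$.
\end{lemma}

\begin{proof}
We may assume that $\Xi$ is a single coset. The condition $-c-m\cdot a\in\Xi$ is a system of affine equations in $m$ with rational coefficients. The set of solutions of such a system in $\N^N$ is a finite disjoint union of sets $m_0+\N m_1+\dots+\N m_t$, with $m_1,\dots,m_t\in\N^N$ linearly independent \cite{ES,St}. Each of them contributes $\kappa_{c',b}$, where $c'=c+m_0\cdot a$ and $b_i=m_i\cdot a$. The last assertion is clear.
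\end{proof}

We also need the following theorem on vector partition functions \cite{Stu}. If vectors $a_1,\dots,a_N\in\Z^d$ lie in an open half-space, there is a finite arrangement of rational linear hyperplanes such that $z\mapsto\#\{m\in\N^N\mid m\cdot a=z\}$ is a quasi-polynomial on each open chamber.

Together with Lemma~\ref{res} for $S=\Q\omega$, the case $d=1$ shows that, for all $p\in\Pc$,
\begin{equation}\label{ends}
p(z+n\omega)\ \text{ is a quasi-polynomial for $n\gg0$, and another one for $n\ll0$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{test}$(i)$]
A progression meets a lattice coset either in at most one point or in a full subprogression. This proves that the conditions are necessary.

Conversely, let $p$ be balanced. Write it as a combination of functions $\kappa_{c,a}$ whose shifts and periods all lie in a finitely generated group $L$. We use induction on the rank of $L$, the case of rank $0$ being trivial.

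There are linear forms $\ell_1,\dots,\ell_t:L\to\Z$ with $t\geq1$, defining distinct hyperplanes, and a number $B$ with the following property. For each chamber $C=\{\varepsilon_i\ell_i>0\ \forall i\}$, the function $p$ agrees on $\{z\in L\mid \varepsilon_i\ell_i(z)>B\ \forall i\}$ with a quasi-polynomial $q_C$ on $L$. Balance in a direction $\omega\in C\cap L$ gives $q_C=q_{-C}$.

Suppose that the rank is at least $2$, and let $C$ and $C'$ be adjacent along $\ell_1=0$, with $\ell_1>0$ on $C$. Choose $\omega\in L\smallsetminus\{0\}$ in the relative interior of their common wall. If $\ell_1(z)>B$, then $p(z+n\omega)$ is given by $q_C$ for $n\gg0$ and by $q_{-C'}$ for $n\ll0$. Hence $q_C=q_{-C'}$ on a half-space, and so everywhere. Therefore $q_C=q_{C'}$. In every rank, then, all the $q_C$ equal a single quasi-polynomial $q$.

We claim that $L$ is discrete if $q\neq0$. Indeed, there are then a subgroup $L'$ of finite index, a point $z_0\in L$, and a polynomial $P$ on $L$ such that $P(z_0)\neq0$ and $p$ is nonzero at every point of $z_0+L'$ where $P$ is nonzero. For each nonzero $\lambda\in L'$, one of the points $z_0+j\lambda$ with $1\leq j\leq\deg P+1$ thus lies in the support of $p$. Since this support is locally finite, $\lambda$ cannot be arbitrarily small.

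In all cases, $q$ extended by zero lies in $\Pc_0$. If $p$ is bounded on progressions, then $q$ is bounded on all progressions with direction in an open cone, so $q$ is periodic and lies in $\Pc_{00}$.

Now $p-q$ is supported on finitely many affine hyperplanes $\Xi$ of $\Q L$. A progression either lies in $\Xi$ or meets it at most once, so $\rho_\Xi$ preserves both hypotheses. By Lemma~\ref{res}, the induction hypothesis applies to a translate of $\rho_\Xi(p-q)$. We conclude by removing the hyperplanes one at a time.
\end{proof}

\subsection{The filtration}

Let $L\subset\C$ be a finitely generated group. We call a vector \emph{$L$-unipotent} if it is killed by a power of the augmentation ideal of $\Z[L]$, which acts by translations.

We will consider vector spaces over $\Q$, $\C$, $\C(w)$ and $\M$ on which translations act semilinearly. A \emph{unipotent $L$-module} is such a space with a finite basis $x_1,\dots,x_n$ for which $\Delta_ax_j$ lies in the span of $x_1,\dots,x_{j-1}$ for all $a\in L$. Finitely many $L$-unipotent vectors generate a unipotent $L$-module. Intersecting with the flag shows that
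\begin{equation}\label{fixed}
\text{an $L$-stable subspace of a unipotent $L$-module is unipotent.}
\end{equation}
In particular, such a subspace has a nonzero fixed vector unless it is zero.

Let $X$ denote either of the spaces
\[
\Pc/\Pc_{00}\quad(\text{over }\C),\qquad V:=\C(w)\B/\C(w)\B_0\quad(\text{over }\C(w)).
\]
Let $X_S$ be the span of the classes of $p$, respectively of $Z_k[p]$, with $p\in\Pc_S$. Set $X^d:=\sum_{\dim S\leq d}X_S$, so that $X^0=0$.

The operator $\rho_\Xi$ acts on $\B/\C[w]$ by retaining the principal parts at the points of $\Xi$. It is $\C[w]$-linear, so it acts on both spaces $X$. By Lemma~\ref{res}, it maps $X_{S'}$ into $X_{S\cap S'}$.

Consequently, as $\Xi$ runs over the affine $\Q$-subspaces of dimension $d\geq1$, the $\rho_\Xi$ are orthogonal idempotents on $X^d/X^{d-1}$, and they give a decomposition
\begin{equation}\label{gr}
X^d/X^{d-1}=\bigoplus_{\dim\Xi=d}\mathrm{Gr}_\Xi,\qquad T_t\mathrm{Gr}_\Xi=\mathrm{Gr}_{\Xi-t}.
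\end{equation}
For $\dim S=d$, let $\pi_S$ be the projection of $X^d$ onto the sum of the $\mathrm{Gr}_\Xi$ over all cosets $\Xi$ of $S$. This sum is the image of $X_S$, and $\pi_S$ commutes with translations.

By \emph{shrinking} $L$ we mean replacing it by a subgroup of finite index.

\begin{lemma}\label{filt}
Let $L$ be finitely generated of rank $d\geq1$, and put $S:=\Q L$.
\begin{enumerate}[$(i)$]
\item Any finite subset of $\pi_S(X^d)$ lies in a unipotent $L$-module, after shrinking $L$.
\item Let $W\subset X^d$ be finite-dimensional and $L$-stable. Then $W\subset X_S$, and $W$ is unipotent after shrinking $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, we show by induction on $N$ that the image of $\kappa_{c,a}$, or of $Z_k[\kappa_{c,a}]$, is $L$-unipotent after shrinking $L$, when all $a_j\in S$. If the $a_j$ do not span $S$, the image is zero. Otherwise we may assume $L\subset\sum\Z a_j$. Then we use the identity $\Delta_{a_j}\kappa_{c,a}=-\kappa_{c,a'}$, where $a'$ is obtained by omitting $a_j$.

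For $(ii)$, note that a finite-dimensional $L$-stable subspace of $X^{d'}/X^{d'-1}$ has nonzero components in only finitely many summands of \eqref{gr}. Each $\Xi$ that occurs has a finite $L$-orbit, so its direction contains $S$. Applying this to $W\cap\ker\pi_S$ for $d'=d,d-1,\dots,1$, we find that $\pi_S$ is injective on $W$. Unipotence follows from $(i)$ and \eqref{fixed}.

Finally, choose a finite union $\Xi$ of cosets of $S$ such that $\rho_\Xi$ is the identity on $\pi_S(W)$. Since $\rho_\Xi$ commutes with $L$, the space $(1-\rho_\Xi)W$ is $L$-stable. It is killed by $\pi_S$, so it is zero. Hence $W=\rho_\Xi W\subset X_S$.
\end{proof}

\section{The field $\E$}

Here we collect the properties of $\E$ that we need, and we prove Theorem~\ref{test}$(ii)$.

\subsection{Periodic and unipotent functions}

Let $L\neq0$ be a finitely generated subgroup of $\C$. Let $\Pi_L\subset\M$ be the field of $L$-periodic functions, let $\Pol_L\subset\M$ be the ring of $L$-unipotent functions, and let $\K_L:=\E\Pi_L$ be the compositum. If $L$ has rank at least $2$, then it is either non-discrete or a lattice in $\C$. In these cases $\Pi_L$ consists of constants or of elliptic functions, so $\K_L=\E$.

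\begin{lemma}\label{pol}
\begin{enumerate}[$(i)$]
\item We have $\Pol_L\subset\K_L$. If $L$ is not discrete, then $\Pol_L=\C[w]$.
\item Suppose that $L$ has rank at least $2$, and put $R:=\C(w)\Pol_L$. If $u\in\M$ and $\Delta_au\in R$ for all $a\in L$, then $u\in R$.
\item If $u\in\M$ is algebraic over $\K_L$ and $\Delta_au\in\K_L$ for all $a\in L$, then $u\in\K_L$.
\item If $f\in\M^*$ is algebraic over $\K_L$ and its class in $(\M^*/\K_L^*)\otimes\Q$ is $L$-unipotent, then a positive power of $f$ lies in $\K_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $L$ is not discrete. If all the $\Delta_au$ are polynomials, then some derivative of $u$ is $L$-periodic, hence constant. Induction gives $\Pol_L=\C[w]$.

If $L$ is discrete with basis $(a_j)$, there are $\nu_i\in\E$ with $\Delta_{a_j}\nu_i=\delta_{ij}$. In rank $1$, take $w/a_1$. In rank $2$, Legendre's relation allows us to take linear combinations of $w$ and $\sigma_L'/\sigma_L$. For $u\in\Pol_L$, we have $u(w+n\cdot a)=U(w,n)$ with $U$ a polynomial in $n$. The polynomial $U(w,n-\nu(w))$ has $L$-periodic coefficients, and its value at $n=\nu(w)$ is $u$.

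$(ii)$ The torsion $\C[w]$-module $R/\Pol_L$ is the direct sum of its primary components, which $L$ permutes freely. It is therefore a sum of modules $\Z[L]\otimes A$. The Koszul complex shows that $H^1(L,\Z[L]\otimes A)=0$ in rank at least $2$. Hence there is $r\in R$ with $\Delta_a(u-r)\in\Pol_L$ for all $a\in L$, and so $u-r\in\Pol_L$.

$(iii)$ The group $L$ preserves the extension $\K_L(u)/\K_L$, of degree $n$ say, and commutes with its trace. Thus $nu-\mathrm{Tr}(u)$ lies in $\Pi_L$.

$(iv)$ If the class were nonzero, applying difference operators would give a nonzero fixed class, still algebraic over $\K_L$. So we may assume that the class is fixed and, after taking a power, that $T_af/f\in\K_L$ for all $a\in L$. Then $f^n/\mathrm{Norm}(f)\in\Pi_L$, where $n=[\K_L(f):\K_L]$.
\end{proof}

We record two consequences. First, let $p$ be a lattice function with lattice $M$. Then
\begin{equation}\label{lat}
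Z_k[p]\in\C(w),\qquad Z_k[p]\in\C(w,\e^{2\pi iw/\omega}),\qquad\text{or}\qquad Z_k[p]\in\Pol_M,
\end{equation}
according as $M=0$, $M=\Z\omega$, or $M$ has rank $2$. The second case follows from \eqref{mult} and the partial fraction expansion of the cotangent. The third holds because $p$ is $M$-unipotent. Therefore $\B_0\subset\E$.

Second, \eqref{sigma} and the description of $\G_0$ show that, for every $L$,
\begin{equation}\label{G0}
\text{the elements of $\G_0$ are $L$-unipotent in $(\M^*/\E^*)\otimes\Q$.}
\end{equation}

\subsection{Behavior along progressions}

\begin{lemma}\label{orbit}
Let $u\in\K_{\Z\omega}$ be nonzero. After replacing $\omega$ by any sufficiently divisible positive multiple, the following holds for every $z\in\C$. There are a smooth irreducible variety $Y$ with an automorphism $\phi$, a point $y_0\in Y$, a smooth surjective map $\xi:Y\to\C$, and a dense open set $U\subset Y$ with these properties, where $y_n:=\phi^n(y_0)$.
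\begin{enumerate}[$(i)$]
\item We have $\xi(y_0)=z$ and $\xi\circ\phi=\xi+\omega$.
\item The sets $\{y_n\}_{n\geq n_0}$ and $\{y_n\}_{n\leq-n_0}$ are Zariski dense for every $n_0$.
\item There are regular functions $\Phi_k$ $(k\geq k_0)$ on $U$, with $\Phi_{k_0}$ nowhere zero, such that
\[
u(z+n\omega+t)=\sum_{k\geq k_0}\Phi_k(y_n)t^k\qquad\text{whenever }y_n\in U.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u$ as a quotient of two sums $\sum\varpi_ie_i$, with $\varpi_i\in\Pi_{\Z\omega}$ and $e_i\in\C(G)$ for a single pair $(G,\gamma)$. Enlarging $G$, we may assume that $w$ is induced by a homomorphism $G\to\mathbb G_a$. After passing to a multiple of $\omega$, the Zariski closure $H$ of $\Z\gamma(\omega)$ is connected.

Put $y_0:=\gamma(z)$ and $Y:=y_0+H$. Let $\phi$ be translation by $\gamma(\omega)$, and let $\xi$ be the restriction of $w$. Then $(i)$ is clear. Property $(ii)$ holds because a non-empty closed subsemigroup of an algebraic group is a subgroup.

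Choose an affine open subset of $G$ meeting $Y$. Clearing denominators, we may assume that the $e_i$ are regular there. Their Taylor coefficients at $z+n\omega$ are the values at $y_n$ of the regular functions $D^ke_i/k!$, where $D$ is the invariant vector field defined by $\gamma$. The Laurent expansions of the $\varpi_i$ do not depend on $n$. So the numerator and the denominator of $u$ have expansions whose coefficients are regular on a dense open subset of $Y$, and neither expansion is zero. We restrict to the set where both leading coefficients are invertible, and divide.
\end{proof}

We set $\Phi_k:=0$ for $k<k_0$.

\begin{lemma}\label{bal}
If $f\in\G\cap\K_{\Z\omega}$, then $\dv f$ is balanced in the direction $\omega$ and bounded on each progression $z+\Z\omega$.
\end{lemma}

\begin{proof}
By \eqref{ends}, after splitting the progression into residue classes, we may assume that Lemma~\ref{orbit} applies and that $\dv f(z+n\omega)$ is a polynomial $P^{\pm}(n)$ for $\pm n\gg0$. It equals $k_0$ for infinitely many $n$ of each sign. Hence $P^+=P^-=k_0$.
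\end{proof}

\begin{proof}[Proof of Theorem \ref{test}$(ii)$]
The inclusion $\G\cap\E\subset\G_0$ follows from Lemma~\ref{bal} and part $(i)$, and we have seen that $\B_0\subset\E$.

Let $g\in\B\cap\E$ be nonzero, and let $p_k(z)$ be the coefficient of $(w-z)^{-k}$ in $g$, for $k\geq1$. As above, we may assume that $p_k(z+n\omega)=P^\pm(n)$ for $\pm n\gg0$. By Lemma~\ref{orbit}, each of the two functions $\Phi_{-k}-P^\pm\big((\xi-z)/\omega\big)$ vanishes on a dense subset of $Y$. Hence $P^+=P^-$. Thus every $p_k$ is balanced, and $g\in\B_0$ by part $(i)$.
\end{proof}

\section{The differentials}

In this last section we prove Theorem~\ref{main}. Its conditions are sufficient because $\B_0\subset\E$, so it remains to prove that they are necessary.

\subsection{The map $\delta$}

Recall that elements of $\M$ are algebraically independent over a subfield $K$ if and only if their differentials are linearly independent in $\Omega_{\M/K}$. We also use the following result of Ax and Rosenlicht \cite[Proposition 4]{Ro}.

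\begin{lemma}\label{ros}
Let $K\subset K'$ be fields of characteristic zero, and let $p_1,\dots,p_r\in K$ be linearly independent over $\Q$. If $f_i\in K'^*$ and $u\in K'$ satisfy $\sum p_i\,df_i/f_i+du=0$ in $\Omega_{K'/K}$, then $u$ and all the $f_i$ are algebraic over $K$.
\end{lemma}

Let $\G_1$ be the group of elements of $\G_0$ that are algebraic over $\E$, and put $A:=(\G/\G_1)\otimes\Q$. Define
\[
\X:=(A\otimes_\Q\M)\oplus(V\otimes_{\C(w)}\M)
\]
and
\[
\delta:\X\to\Omega_{\M/\E},\qquad \delta(f\otimes p,\ g\otimes q):=p\,\frac{df}{f}+q\,dg.
\]
This map is well defined and $\M$-linear, and it commutes with translations.

It suffices to prove that $\delta$ is injective. Indeed, suppose that neither condition of Theorem~\ref{main} holds. Choose elements of $\G_0$ forming a basis of $A_0:=(\G_0/\G_1)\otimes\Q$. By injectivity, these elements, the $f_i$ and the $g_j$ are together algebraically independent over $\E$. Since $\E(\G_0)$ is algebraic over the field generated over $\E$ by the chosen elements, the theorem follows.

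Put $\X^0:=A_0\otimes\M$. The divisor map identifies $(\G/\G_0)\otimes\C$ with $\Pc/\Pc_{00}$, so
\[
\X/\X^0=\big((\Pc/\Pc_{00})\otimes_\C\M\big)\oplus\big(V\otimes_{\C(w)}\M\big).
\]
Extending scalars and taking inverse images, we obtain from Section 2 subspaces $\X_S$ and $\X^d$ of $\X$, and projections $\pi_S$.

\subsection{On Theorem \ref{main}}

\begin{proof}[Proof that $\delta$ is injective]
We begin with a remark. Let $v=(v_1,v_2)\in\X$ be fixed by a finitely generated group $L$. The smallest subspaces $A_v\subset A$ and $V_v\subset V$ with $v_1\in A_v\otimes\M$ and $v_2\in V_v\otimes\M$ are finite-dimensional and $L$-stable. If $f_1,\dots,f_r\in\G$ give a basis of $A_v$, then
\begin{equation}\label{v1}
v_1=\sum f_i\otimes p_i,\qquad\text{with the $p_i$ linearly independent over $\Q$.}
\end{equation}
The $\Q$-span of the $p_i$ is the representation of $L$ dual to $A_v$. So $p_i\in\Pol_L$ if $A_v$ is unipotent.

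\smallskip
\emph{Step 1: $\delta$ is injective on $\X^0$.} Take $L=\Z+\Z\sqrt2$. If $\X^0\cap\ker\delta\neq0$, then by \eqref{G0} and \eqref{fixed} it contains a nonzero $L$-fixed vector $v$. In \eqref{v1} we have $f_i\in\G_0$ and $p_i\in\Pol_L\subset\E$. Lemma~\ref{ros} gives $f_i\in\G_1$, a contradiction.

\smallskip
\emph{Step 2: a fixed relation.} Suppose that $\ker\delta\neq0$. Let $d\geq1$ be minimal with $\X^d\cap\ker\delta\neq0$. Choose a minimal family $S_1,\dots,S_t$ of subspaces of dimension $d$ such that
\[
\mathcal N:=(\X^{d-1}+\X_{S_1}+\dots+\X_{S_t})\cap\ker\delta\neq0.
\]
The space $\mathcal N$ is stable under translations. Put $S:=S_t$. By \eqref{gr} and minimality, $\pi_S$ is injective on $\mathcal N$. By Lemma~\ref{filt}$(i)$ and \eqref{fixed}, there is a nonzero $v\in\mathcal N$ fixed by a finitely generated group $L$ with $\Q L=S$. We will show that $v\in\X^0$, contradicting Step 1.

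\smallskip
\emph{Step 3: the coefficients of $v$.} Apply Lemma~\ref{filt}$(ii)$ to $V_v$ and to the span of the image of $A_v$ in $\Pc/\Pc_{00}$. We obtain
\begin{equation}\label{inS}
V_v\subset V_S\qquad\text{and}\qquad \dv f_i\in\Pc_S+\Pc_{00}.
\end{equation}
After shrinking $L$, the module $V_v$ is unipotent and the $f_i$ are $L$-unipotent modulo $\G_0$. By \eqref{G0}, they are then $L$-unipotent both in $A$ and in $(\M^*/\E^*)\otimes\Q$. In particular, $p_i\in\Pol_L\subset\K_L$.

Next we write $v_2=\sum_{j=1}^n g_j\otimes q_j$, where the $g_j$ are linearly independent in $V$ and are $\C(w)$-linear combinations of functions $Z_k[p]$ with $p\in\Pc_S$. We choose them as follows.

Suppose that $d=1$. Up to a finitely supported function, each element of $\Pc_S$ is a $\C[z]$-linear combination of functions $\kappa_{c,(b)}$ with $b\in S$. By \eqref{mult}, we may therefore take each $g_j$ of the form $Z_k[\kappa_{c,(b)}]$. After shrinking $L=\Z\omega$, we have $\Delta_\omega g_j\in\C(w)$. The classes of the $g_j$ are then fixed, so $q_j\in\Pi_L$.

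Suppose that $d\geq2$. We let the $g_j$ give a triangular basis of $V_v$. The invariance of $v_2$ gives
\[
\Delta_aq_j\in\sum_{i>j}\C(w)\,T_aq_i\qquad(a\in L).
\]
By descending induction, Lemma~\ref{pol}$(ii)$ shows that $q_j\in R=\C(w)\Pol_L$.

In both cases $q_j\in\K_L$. View $g=(g_j)$ as a column and $q=(q_j)$ as a row, and put $u:=qg$. For $a\in L$ there are a matrix $J_a$ over $\C(w)$ and a column $h_a$ over $\C(w)\B_0$ such that
\begin{equation}\label{sys}
T_ag=J_ag+h_a,\qquad (T_aq)J_a=q,\qquad \Delta_au=(T_aq)h_a.
\end{equation}
The relation $\delta v=0$ implies $\sum p_i\,df_i/f_i+du=0$ in $\Omega_{\M/\K_L}$. By Lemma~\ref{ros}, the $f_i$ and $u$ are algebraic over $\K_L$. By Lemma~\ref{pol}$(iii)$ and $(iv)$, the field $\K_L$ contains $u$ and a positive power of each $f_i$. This remains true if we shrink $L$ further.

\smallskip
\emph{Step 4: $v_1\in\X^0$.} If $d\geq2$, then $\K_L=\E$, and $f_i\in\G_0$ by Theorem~\ref{test}$(ii)$.

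If $d=1$, Lemma~\ref{bal} shows that $\dv f_i$ is balanced and bounded on progressions with direction in $S$. The same holds in the other directions by \eqref{inS}, since an element of $\Pc_S$ has finite support on such progressions. So $f_i\in\G_0$ by Theorem~\ref{test}$(i)$.

\smallskip
\emph{Step 5: $v_2=0$.} Suppose that $q\neq0$. By Theorem~\ref{test}$(ii)$, we have $\C(w)\B\cap\E=\C(w)\B_0$. To reach a contradiction, it is therefore enough to find a non-trivial $\C(w)$-linear combination of the $g_j$ lying in $\E$. There are three cases.

\smallskip
\emph{Case 1: $L$ is not discrete.} Here $R=\C(w)$ and $\K_L=\E$, so $u$ is such a combination.

\smallskip
\emph{Case 2: $L$ is a lattice of rank $2$.} The poles of $h_a$ lie in a finite union $\Xi$ of cosets of $S$. Clearing denominators and applying $\rho_\Xi$, we can express $h_a$ using only lattices contained in $S$. By \eqref{lat}, after shrinking $L$, the entries of all the $h_a$ lie in $R+\C(w,x)$, where $x=(x_1,\dots,x_m)$ is a finite family of functions $\e^{\alpha w}$.

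Choose $(G,\gamma)$ such that $(w,x)$ is induced by a homomorphism $G\to\mathbb G_a\times\mathbb G_m^m$. Let $G'$ be its kernel, so that $\C(G)^{G'}=\C(w,x)$. Put
\[
R_G:=\C(w)\big(\Pol_L\cap\C(G)\big).
\]
Taking $G$ large enough, we may assume that $u\in\C(G)$, that $q$ has entries in $R_G$, and that the $h_a$ have entries in $R_G+\C(w,x)$.

Let $\tau$ be the automorphism of $\C(G)$ given by translation by a point of $G'$. It commutes with the $T_a$ and fixes $\C(w,x)$. Hence it preserves $R_G$, and $\tau h_a-h_a$ has entries in $R$. Applying $\tau$ to the last two equations of \eqref{sys}, we get
\[
\Delta_a\big(\tau u-(\tau q)g\big)=(T_a\tau q)(\tau h_a-h_a)\in R\qquad(a\in L).
\]
By Lemma~\ref{pol}$(ii)$, we have $\tau u-(\tau q)g\in R$, and so $(\tau q)g\in\E$.

Let $Q\subset\E$ be the fraction field of $R_G$. The $Q$-span of all the rows $\tau q$ is nonzero and stable under $G'$, so its reduced echelon basis is fixed by $G'$. This gives a nonzero row $q'$ with entries in $Q\cap\C(w,x)$ such that $q'g\in\E$.

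It remains to check that $Q\cap\C(w,x)=\C(w)$. An element of this intersection can be written as
\[
\frac{P_1}{P_2}=\frac{\sum_\alpha A_\alpha\e^{\alpha w}}{\sum_\alpha B_\alpha\e^{\alpha w}}\qquad(P_1,P_2\in\Pol_L,\ \ A_\alpha,B_\alpha\in\C[w]).
\]
Since $L$ spans $\C$ over $\R$, distinct $\alpha$ give distinct characters $a\mapsto\e^{\alpha a}$ of $L$. The spaces $\e^{\alpha w}\Pol_L$ are the corresponding generalized eigenspaces, so their sum is direct. Thus $P_1B_\alpha=P_2A_\alpha$ for all $\alpha$, and $P_1/P_2\in\C(w)$.

\smallskip
\emph{Case 3: $L=\Z\omega$.} Choose $z$ such that $q(z)$ is finite and nonzero, and such that no $g_j$ has a pole on $z+\Z\omega$. Put $g^*:=\sum q_j(z)g_j$. Since the $q_j$ are periodic, $g^*$ and $u$ agree on $z+\Z\omega$.

Apply Lemma~\ref{orbit} to $u$, replacing $\omega$ by a multiple, and let $\Phi:=\Phi_0$ (take $\Phi:=0$ if $u=0$). Put $r:=\Delta_\omega g^*\in\C(w)$. By density,
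\begin{equation}\label{cob}
\Phi\circ\phi-\Phi=r\circ\xi\qquad\text{on }Y.
\end{equation}
We may subtract a rational function $r_0$ from $g^*$, and $r_0\circ\xi$ from $\Phi$. By partial fractions, we can thus arrange that no two poles of $r$ are congruent modulo $\Z\omega$.

Suppose that $r$ has a pole at $c$. Let $I$ be the set of integers $j$ such that $\Phi$ has a pole along a component of $\xi^{-1}(c+j\omega)$. It is finite, and it is non-empty by \eqref{cob}. The left side of \eqref{cob} has poles above both $c+(\max I)\omega$ and $c+(\min I-1)\omega$. These are two distinct congruent poles of $r$, which is impossible.

So $r$ is a polynomial, and the principal parts of $g^*$ are $\omega$-periodic. They are supported on finitely many cosets of $\Z\omega$, so they are the principal parts of some $g_0\in\B_0$. Then $g^*-g_0$ is an entire element of $\C(w)\B$, hence a polynomial. Therefore $g^*\in\E$, as required.

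\smallskip
Steps 4 and 5 show that $v\in\X^0$. This contradicts Step 1 and completes the proof of Theorem~\ref{main}.
\end{proof}

\section*{Summary of spaces}

The space $\Pc$ is spanned by the counting functions of cones. Its subspaces $\Pc_0$ and $\Pc_{00}$ are spanned by cosets of discrete subgroups, with polynomial and constant weights respectively.

The group $\G$ is generated by the multiple gamma functions and the exponentials of polynomials. Its subgroup $\G_0$ consists of the elements with divisor in $\Pc_{00}$.

The space $\B$ is spanned by the polynomials and the logarithmic derivatives of all orders of the multiple gamma functions. Its subspace $\B_0$ consists of the elements whose polar coefficients lie in $\Pc_0$.

The field $\E$ consists of the functions coming from commutative algebraic groups, and $\K_L$ is its compositum with the $L$-periodic functions.

\end{document}
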